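# Collapse of diffusion priors in survival extrapolation, and a repair by Cauchy innovations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion priors for the log-hazard are used to extrapolate survival curves. The intention is that the data set the volatility of the hazard, while an expert's drift sets its long-run direction. We give a large-sample theory for these extrapolations in the diffusion piecewise exponential model. For every non-constant true log-hazard with Hölder exponent above $1/2$, the extrapolation converges to a constant hazard, whatever the drift. Credible intervals for mean survival then shrink to a point, which is in general wrong. With a fixed knot intensity this happens even when the truth is a path of the assumed diffusion. For Lipschitz log-hazards we find the exact posterior orders of the knot intensity and the step size, and show that collapse occurs if and only if the innovations satisfy the weak law of large numbers. Cauchy innovations lie on the boundary. They give a non-degenerate limit which retains the drift and whose scale is comparable to the slope of the observed log-hazard.

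**Keywords:** Survival analysis; Extrapolation; Compound Poisson priors; Posterior asymptotics; Frequentist coverage.

## 1 Introduction

A clinical trial follows its patients up to a time $y_+$, but a Health Technology Assessment usually depends on mean survival over a much longer horizon $y_\infty$. In terms of the log-hazard $f$, this is

$$
\Psi(f)=\int_0^{y_\infty}\exp\Big(-\int_0^y e^{f(u)}du\Big)dy .
$$

The likelihood does not involve $f$ beyond $y_+$. Inference for $\Psi$ therefore rests on how the prior carries information across that time.

The simplest rule continues the last estimated hazard as a constant (Bagust and Beale, 2014; Cooney and White, 2023). It allows for no later change and makes no use of expert knowledge. Random-walk priors (Fahrmeir and Lang, 2001; Kearns et al., 2019) and diffusion priors (Aalen and Gjessing, 2004; Roberts and Sangalli, 2010) let the hazard keep moving.

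The diffusion piecewise exponential model of Hardcastle, Livingstone and Baio (2025) develops this idea for extrapolation. Its log-hazard takes steps of size $\sigma$, skewed by an elicited drift $\mu$, at Poisson times of intensity $\gamma$. The speed $\gamma\sigma^2$ is learned from the trial. The model has two aims: the drift should govern the long term, and a more volatile observed hazard should give a more uncertain future. Later work has extended its sampler (Shiba, Hardcastle and Kamatani, 2026) and its modelling framework (arXiv:2612.12886). To our knowledge, it has not been determined whether the posterior achieves either aim.

The closest theory concerns the observation period. Reiß and Schmidt-Hieber (2020) study compound Poisson priors with a fixed intensity and jump law, Belitser and Serra (2014) study random knots, and Castillo and van der Pas (2021) study histogram priors for hazards. For Gaussian process priors, a learned scale is known to shrink when the truth is smoother than the prior (Szabó, van der Vaart and van Zanten, 2013; Sniekers and van der Vaart, 2015; Naslidnyk et al., 2025). This suggests our negative result, but the proofs use Gaussian formulae that are unavailable here. Rousseau and Szabó (2017) locate hyperparameters by comparing contraction rates. That comparison is too coarse for our purpose, because with random knots a fixed $\sigma$ already fits the data at nearly the optimal rate. Cauchy increments have been used to preserve edges in inverse problems (Markkanen et al., 2019). They enter below for a different reason.

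### 1.1 Our contributions

In Section 2 we define the model, allowing a general innovation law, and localise the posterior.

In Section 3 we show that with Gaussian innovations the model asymptotically achieves neither aim. Its extrapolation converges to the constant-hazard rule, with no remaining uncertainty (Theorem 3.1). This holds for every locally bounded drift, and for both a fixed $\gamma$ and a Gamma hyperprior. The main step is a contour argument, in the style of Peierls (1936), which bounds the posterior speed.

In Section 4 we identify the cause and remove it. For a Lipschitz truth and a Gamma hyperprior, the posterior uses about $n^{1/3}$ steps of size $n^{-1/3}$, for any innovation law (Theorem 4.1). The extrapolation is a sum of that many further steps, so the tails of the innovations decide its limit (Theorem 4.2). For Student $t_p$ innovations and a bounded drift the outcome is as follows.

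| Innovations | Extrapolated log-hazard as $n\to\infty$ |
|---|---|
| Gaussian, or $p>1$ | becomes constant |
| Cauchy, $p=1$ | has a non-degenerate limit that depends on the drift |
| $p<1$ | has diverging fluctuations |

Theorem 4.3 identifies the Cauchy limit. Section 5 discusses the scope of the results.

## 2 The model and its posterior

### 2.1 Data

Rescale time so that $y_+=1$. We observe $n$ independent, identically distributed survival times with log-hazard $f_0$. They are subject to independent right censoring, and the probability of remaining at risk at time $1$ is positive. Throughout, $f_0$ is non-constant on $[0,1]$ and satisfies

$$
|f_0(s)-f_0(t)|\le H|s-t|^\beta\qquad (s,t\in[0,1])
$$

for some $\beta\in[9/20,1]$. Its oscillation on $[0,1]$ is $V>0$. Beyond time $1$ it is any bounded function.

Let $N(I)$ count the events observed in $I$, and let $Y(t)$ be the number at risk. Put $R(I)=\int_IY\,dt$, $\Lambda(I)=\int_IYe^{f_0}dt$ and $\psi(u)=e^u-1-u$. Define

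$$
\lambda_I(f)=\int_I(f-f_0)\,d(N-\Lambda)-\int_I\psi(f-f_0)\,d\Lambda,\qquad \lambda=\lambda_{[0,1]}. \tag{1}
$$

We use two standard facts. First, $e^{\lambda_I(f)}$ is the likelihood ratio of the log-hazard equal to $f$ on $I$ and to $f_0$ elsewhere, so it has mean one under the true law $P_0$ (Andersen et al., 1993). Second, if $\varphi$ is deterministic, $|\varphi|\le1$ and $\int\varphi^2d\Lambda\le v$, then Bernstein's inequality (van de Geer, 1995) gives

$$
P_0\Big(\Big|\int\varphi\,d(N-\Lambda)\Big|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2(v+x)}\Big). \tag{2}
$$

We write $L=\log n$. The constants $c,C>0$ may change from line to line, and inequalities are asserted for large $n$.

### 2.2 The prior

Given $(\gamma,\sigma)$, the log-hazard $f$ is a right-continuous step function with $f(0)\sim\mathrm{Normal}(0,\sigma_0^2)$. Its knots form a Poisson process of intensity $\gamma$ on $(0,y_\infty)$. At a knot $y$, with current level $\alpha$, it jumps by an amount $\theta$ with density

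$$
k_\sigma(\theta\mid\alpha,y)=\{1+\tanh(\mu(\alpha,y)\theta)\}\,\sigma^{-1}q(\theta/\sigma).
$$

This is the skew-symmetric scheme of Livingstone et al. (2024). The drift $\mu$ is measurable and bounded on bounded sets. The density $q$ is symmetric, bounded, and bounded away from zero on compact sets. The step size $\sigma$ has an exponential prior. The intensity $\gamma$ is either fixed or has an independent $\mathrm{Gamma}(a_\gamma,b_\gamma)$ prior. Standard normal $q$ gives the model of Hardcastle, Livingstone and Baio (2025), without covariates.

Let $Z\sim q$ and $\bar F(x)=P(|Z|>x)$. The skewing affects only the signs of the jumps, so their magnitudes are independent copies of $\sigma|Z|$. Moreover,

$$
k_\sigma\le C/\sigma,\qquad\text{and}\qquad k_\sigma(\theta\mid\alpha,y)\ge c/\sigma\ \text{ if } |\theta|\le3\sigma, \tag{3}
$$

where the lower bound holds for small $\sigma$ and $\alpha$ in a fixed bounded set.

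Let $J$ be the number of knots in $(0,1)$, and put

$$
Q_{\gamma,\sigma}(A)=\int_Ae^{\lambda(f)}\,\Pi(df\mid\gamma,\sigma).
$$

The posterior $\Pi(\cdot\mid\mathcal D)$ is proportional to $Q_{\gamma,\sigma}(df)\,\Pi(d\gamma,d\sigma)$, with normalising constant $\mathcal Z$. We say that a statement holds *a posteriori* if its posterior probability tends to one in $P_0$-probability.

Given $(f(1),\gamma,\sigma)$, the extrapolation follows the prior. The next lemma controls it.

**Lemma 2.1.** *Let $\mu$ be bounded and $\zeta\in(0,\infty]$. Let $S_\zeta(y)$ be the sum of the jumps in $(1,y]$ of magnitude at most $\zeta$, and put $v_\zeta=\gamma(y_\infty-1)E[\sigma^2Z^2;\sigma|Z|\le\zeta]$. If $\eta\ge2\|\mu\|_\infty v_\zeta$, then*

$$
P\big(\sup\nolimits_y|S_\zeta(y)|>\eta\big)\le4v_\zeta/\eta^2 .
$$

*This holds conditionally on $(f(1),\gamma,\sigma)$ and on the times and magnitudes of the larger jumps.*

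*Proof.* A jump of magnitude $r$ has conditional mean $r\tanh(\mu r)$, which is at most $\|\mu\|_\infty r^2$ in absolute value. So $S_\zeta$ is a martingale of variance at most $v_\zeta$, plus a term bounded by $\|\mu\|_\infty v_\zeta$. Apply Doob's inequality. ∎

### 2.3 Localising the posterior

The next two lemmas follow the prior mass and testing method of Ghosal, Ghosh and van der Vaart (2000).

**Lemma 2.2.** *Let $K\in[n^{1/4},n^{3/4}]$ be an integer. With $P_0$-probability tending to one, $\mathcal Z\ge e^{-D_n}$. Here $D_n=C(nH^2K^{-2\beta}+K)$ under the Gamma prior, and $D_n=C(nH^2K^{-2\beta}+KL)$ for fixed $\gamma$. The constant depends on $f_0$ only through $\sup_{[0,1]}|f_0|$.*

*Proof.* Put $\epsilon=HK^{-\beta}$ and divide $[0,1]$ into $K$ equal intervals. Let $A$ be the set of paths with the following properties: each interval contains one knot; the level after that knot is within $\epsilon$ of the value of $f_0$ at the left end of the interval; and $|f(0)-f_0(0)|\le\epsilon$. On $A$, the jumps and $|f-f_0|$ are at most $3\epsilon$.

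For $\sigma\in[\epsilon,2\epsilon]$, (3) gives $\Pi(A\mid\gamma,\sigma)\ge c\epsilon\,e^{-\gamma}(c\gamma/K)^K$. Hence $\Pi(A)\ge e^{-CKL}$ for fixed $\gamma$. Under the Gamma prior, restricting to $\gamma\in[K,K+1]$ gives $\Pi(A)\ge e^{-CK}$.

By Jensen's inequality, $\log\{\mathcal Z/\Pi(A)\}$ is at least the average of $\lambda(f)$ over $A$. By (1), this average is at least $-Cn\epsilon^2$ plus a centred term of variance at most $Cn\epsilon^2$. Chebyshev's inequality completes the proof. ∎

**Lemma 2.3.** *Suppose that $\mathcal Z\ge e^{-D_n}$ with probability tending to one, where $D_n\to\infty$. Divide $[0,1]$ into $B$ equal bins, with $D_n\le B\le n$, and let $d=d_n\in(0,1]$ be deterministic.*

*(i) Events of prior probability at most $e^{-2D_n}$ have posterior probability tending to zero.*

*(ii) Call a bin exceptional if it contains a knot or a point where $|f-f_0|>2d+HB^{-\beta}$. A posteriori, the exceptional bins have total length at most $CB/(nd^2)+J/B$.*

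*(iii) There is a constant $A_0$ such that, a posteriori, the bins on which the average of $e^f$ exceeds $A_0$ contribute at most $C\sqrt{B/n}$ to $\int_0^1e^f$.*

*Proof.* For any data event $\mathcal T$,

$$
E_0\big[1_{\mathcal T}1\{\mathcal Z\ge e^{-D_n}\}\Pi(A\mid\mathcal D)\big]\le e^{D_n}\int_AP_f(\mathcal T)\,d\Pi .
$$

This gives (i). For the other parts, let $\mathcal T$ be the event that $Y(1)\ge cn$ and that

$$
\Big|\int\varphi\,d(N-\Lambda)\Big|\le C\big(\sqrt{n|\mathrm{supp}\,\varphi|B}+B\big)
$$

for all $3^B$ functions $\varphi$ that are constant on bins with values in $\{-1,0,1\}$. By (2), $P_0(\mathcal T)\to1$. It suffices to show that $P_f(\mathcal T)\le e^{-2B}$ for each $f$ that violates the conclusion.

For deterministic $\varphi$, put

$$
G=-\int\varphi\,d(N-\Lambda)+\int\{(1-e^{-\varphi})e^{f-f_0}-\varphi\}\,d\Lambda .
$$

Then $e^G$ is the likelihood ratio of $f-\varphi$ to $f$, so $E_fe^G=1$. We need only choose $\varphi$ so that $G\ge2B$ on $\mathcal T$.

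For (ii), let $S$ be the union of the knot-free exceptional bins. On each of them $f-f_0$ has constant sign and magnitude above $2d$. Take $\varphi=d\,\mathrm{sign}(f-f_0)1_S$. The last integrand in $G$ is then at least $d^2/2$ on $S$, so

$$
G\ge cnd^2|S|-Cd(\sqrt{n|S|B}+B).
$$

This exceeds $2B$ once $nd^2|S|/B$ is large enough.

For (iii), let $\varphi$ be the indicator of the union $S$ of the bins in question. Then $\Lambda(S)\le CnA_0^{-1}\int_Se^f$. For large $A_0$ this gives $G\ge cn\int_Se^f-C\sqrt{nB}$, which suffices. ∎

From now on, $K=\lceil(nL)^{1/(2\beta+1)}\rceil$, so that we may take $D_n=CKL$.

**Lemma 2.4.** *A posteriori, $n^{1/15}\le J\le CKL$ and $c\le\gamma\le2J$. For every $\eta>0$, a posteriori $\int_0^1|e^f-e^{f_0}|\le\eta$.*

*Proof.* The prior of $J$ has exponential tails, so the upper bound on $J$ follows from Lemma 2.3(i).

Take $B=\lceil D_n\rceil$ and $d=Vn^{-1/15}/32$. If $J\le n^{1/15}$, then some value of $f_0$ lies at distance at least $8d$ from all $J+1$ levels of $f$. Hence $|f-f_0|\ge7d$ on an interval of length $(d/H)^{1/\beta}\ge cn^{-4/27}$. But Lemma 2.3(ii) bounds the exceptional length by $O(n^{-1/4})$. This proves the lower bound on $J$.

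Under the Gamma prior, $\gamma$ given the path on $[0,1]$ is $\mathrm{Gamma}(a_\gamma+J,b_\gamma+1)$. This gives the bounds on $\gamma$.

Finally, take $B=\lceil\sqrt{nK}\rceil$ and a small fixed $d$. The exceptional length tends to zero. By Lemma 2.3(iii), so does the integral of $e^f$ over the exceptional bins. On the other bins $|f-f_0|\le3d$. ∎

## 3 Collapse under Gaussian innovations

Let $\Psi^*$ be the mean survival obtained from $f_0$ on $[0,1]$ and the constant $f_0(1)$ thereafter.

**Theorem 3.1.** *Let $q$ be standard normal. Suppose either that $\gamma$ is fixed and $\beta\ge9/20$, or that $\gamma$ has a Gamma prior and $\beta>1/2$. Then for every drift $\mu$ and every $\eta>0$, a posteriori*

$$
\sup_{1\le y\le y_\infty}|f(y)-f_0(1)|\le\eta\qquad\text{and}\qquad|\Psi(f)-\Psi^*|\le\eta .
$$

*In particular, equal-tailed credible intervals for $\Psi$ of any fixed level shrink to $\Psi^*$. Their coverage tends to zero unless $\Psi(f_0)=\Psi^*$.*

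Diffusion paths are non-constant and Hölder of every order below $1/2$. The first case therefore includes a truth generated by the diffusion that the prior discretises.

The proof occupies the rest of this section. Its main step holds for every $q$. Write $\bar\sigma=\min(\sigma,1)$.

**Proposition 3.2.** *Under either prior for $\gamma$, a posteriori*

$$
J\bar\sigma^2\le L^{25}\,n^{(1-2\beta)/(2\beta+1)} .
$$

Each knot carries a factor $1/\sigma$ in the prior density. If the likelihood fixes the levels to a precision finer than $\sigma$, then lowering $\sigma$ gains a large factor at every knot. This reasoning fails where knots cluster, since the likelihood says little about levels on short intervals. We therefore replace each cluster by a regular configuration and sum over all possible clusters.

### 3.1 The likelihood on short intervals

Divide $[0,1]$ into *cells* of width $w$, and put

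$$
\varepsilon=(nwL)^{-1/2},\qquad a=L^2\varepsilon,\qquad\delta=wL^{-4}.
$$

We assume that $w^\beta\le\varepsilon\le n^{-1/5}$.

Let $\omega(I)=\sqrt{n|I|L}+L$. Let $\mathcal E_n$ be the event that $Y(1)\ge cn$ and that, for all intervals $I$ and all $t\in I$,

$$
|(N-\Lambda)(I)|\le C\omega(I),\qquad\Big|\int_I\{f_0-f_0(t)\}\,d(N-\Lambda)\Big|\le C|I|^\beta\omega(I).
$$

Then $P_0(\mathcal E_n)\to1$. To see this, apply (2) to the intervals with endpoints in $n^{-1}\mathbb Z$. Any other interval adds at most two pieces, each with $N\le CL$ and $\Lambda\le C$.

We write $\lambda_I(\alpha)$ for $\lambda_I$ evaluated at the constant function $\alpha$, and put $M(I)=\sup_\alpha e^{\lambda_I(\alpha)}$.

**Lemma 3.3.** *Statements (a) to (c) hold on $\mathcal E_n$.*

*(a) Let $t\in I$. Then $\lambda_I(\alpha)\ge-C$ if $|I|\le3w$ and $|\alpha-f_0(t)|=O(\varepsilon)$, or if $|I|\le\delta$ and $|\alpha-f_0(t)|\le2a$.*

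*(b) If $I$ is a cell and $|\alpha-f_0(t)|>a$ for some $t\in I$, then $\lambda_I(\alpha)\le-cL^3$.*

*(c) If $|I|\le w$, then for all $x$ and $y$,*

$$
\int k_\sigma(\alpha-x\mid x,y)\,e^{\lambda_I(\alpha)}d\alpha\le C\,\frac{L\varepsilon}{\bar\sigma}\Big(\frac w{|I|}\Big)^{1/2}M(I).
$$

*(d) For disjoint deterministic intervals $I_1,\dots,I_r$ of length at most $w$, we have $E_0[1_{\mathcal E_n}\prod_jM(I_j)]\le(CL)^r$.*

*Proof.* Put $u=\alpha-f_0(t)$. The first term of (1) is at most $C(|u|+|I|^\beta)\omega(I)$ in absolute value. Also $\omega(I)\le C/\varepsilon$ if $|I|\le3w$, and $\omega(I)\le C/a$ if $|I|\le\delta$.

In both cases of (a), the second term of (1) is $O(1/L)$, which proves (a). In (b), we have $\psi(\alpha-f_0)\ge ca|u|$ on $I$. The second term is then at least $cnwa|u|=c|u|L/\varepsilon$, while the first is at most $C|u|/\varepsilon$. This proves (b).

If $N(I)\ge1$, then $\lambda_I$ is maximised at $\hat\alpha=\log\{N(I)/R(I)\}$, and

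$$
e^{\lambda_I(\hat\alpha+u)}=M(I)e^{-N(I)\psi(u)},\qquad\int e^{-N(I)\psi(u)}du\le\frac{e}{\sqrt{N(I)}} . \tag{4}
$$

The bound on the integral is Stirling's inequality. Call $I$ *long* if $n|I|\ge C_1L$, where $C_1$ is large enough that $N(I)\asymp n|I|$ for long intervals on $\mathcal E_n$.

For long $I$, (3) and (4) bound the integral in (c) by $CM(I)/(\sigma\sqrt{n|I|})$. For other $I$ it is at most $M(I)\le M(I)\sqrt{C_1L/(n|I|)}$. Since $(nw)^{-1/2}=\varepsilon\sqrt L$, (c) follows.

Part (d) is a bound on a Shtarkov (1987) sum. We construct a deterministic set $\mathcal A_I$ of at most $CL$ points such that $M(I)\le C\sum_{\alpha\in\mathcal A_I}e^{\lambda_I(\alpha)}$ on $\mathcal E_n$.

- If $I$ is long, then $|\hat\alpha-f_0(t)|\le C\sqrt{L/(n|I|)}$. By (4), a grid of mesh $(n|I|)^{-1/2}$ over this range suffices.
- If $I$ is not long and $N(I)\ge1$, then $N(I)\le CL$ and $\hat\alpha+\log(n|I|)\in[0,\log(CL)]$. A grid of mesh $L^{-1/2}$ suffices.
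- If $N(I)=0$, the single point $-\log(n|I|)$ suffices.

Now expand the product of the sums. Each term is a likelihood ratio, and so has mean one. ∎

### 3.2 The weight of a cluster

Call a cell *clean* for a path $f$ if it contains no knot and $|f-f_0|\le a$ throughout it. A *defect* is a maximal run of cells that are not clean. We describe a defect $D$ by its position and by its *pattern*, the list of the numbers of knots in its cells. Let $D$ have $m$ cells and $k$ knots, and let $\nu$ of its cells contain no knot. Its *size* is $k+\nu$, which is at least $m$. There are at most $4^t$ patterns of size $t$.

For a cell $[s_0,s_{j+1}]$ containing $j\ge1$ knots, put $I_i=[s_i,s_{i+1}]$ and define

$$
X=w^{-j}\int_{s_1<\dots<s_j}M(I_0)\prod_{i=1}^jM(I_i)\Big(\frac w{|I_i|}\Big)^{1/2}ds_1\cdots ds_j .
$$

Let $X_D$ be the product of these quantities over the cells of $D$ that contain knots. It depends on the data and on $D$, but not on $(\gamma,\sigma)$. We have $\int_0^w(w/s)^{1/2}ds=2w$. So for disjoint defects with $k_D$ knots each, Lemma 3.3(d) gives

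$$
E_0\Big[1_{\mathcal E_n}\prod_DX_D\Big]\le(CL^2)^{\sum_Dk_D}. \tag{5}
$$

Suppose that $k\ge1$, and that the path enters $D$ at level $x$ and leaves it at level $x'$. The *weight* $\mathcal W_D(x,x')$ is the integral of

$$
\gamma^k\,e^{\lambda_D(f)}\prod_{\text{knots in }D}k_\sigma
$$

over the knot positions and the $k-1$ intermediate levels. The integral is restricted to paths with the given pattern whose knot-free cells in $D$ are not clean. The weight is the factor that $D$ contributes to the density of $Q_{\gamma,\sigma}$.

**Lemma 3.4.** *On $\mathcal E_n$,*

$$
\mathcal W_D(x,x')\le\varepsilon^{-1}\Big(\frac{C\gamma wL\varepsilon}{\bar\sigma}\Big)^ke^{-c\nu L^3}X_D,
$$

$$
\int \mathcal W_D(x,x')\,dx'\le\min\Big(\frac{C\gamma wL\varepsilon}{\bar\sigma},\ \gamma w\Big)^ke^{-c\nu L^3}X_D .
$$

*Proof.* Cut $D$ at its knots and at the cell boundaries. Each knot-free cell contributes at most $e^{-cL^3}$, by Lemma 3.3(b). In every other cell, bound the likelihood factor of the first piece by $M(I_0)$. Each remaining piece starts at a knot.

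For the first inequality, bound the kernel at the last knot by $C/\bar\sigma$, and the factor of its piece by $M$. Then integrate the intermediate levels from last to first, using Lemma 3.3(c). Integrating over the knot positions produces $w^kX_D$.

For the second inequality, either apply Lemma 3.3(c) at the last knot as well, or bound every piece by $M$ and integrate the kernels to one. ∎

### 3.3 Proof of Proposition 3.2

Take $w=1/K$, so that $w^\beta\le\varepsilon\le n^{-1/5}$. Put $s_n=L^{24}K\varepsilon^2$, which is at most $L^{25}n^{(1-2\beta)/(2\beta+1)}$. We work on $\mathcal E_n$.

By Lemma 2.4 we may fix $J\in[n^{1/15},CKL]$ and $\gamma$ with $1/n\le\gamma w\le CL$. Fix $\sigma$ with $J\bar\sigma^2>s_n$, and let $\sigma'\in[a,2a]$. Then

$$
\frac{L^9\varepsilon}{\bar\sigma}\le\rho_J:=\Big(\frac{J}{KL^6}\Big)^{1/2}\le CL^{-5/2}.
$$

Call a defect *simple* if it is a single cell with one knot and does not touch $0$ or $1$. Call it *complex* if it contains a knot and is not simple. We compare $Q_{\gamma,\sigma}$ with $Q_{\gamma,\sigma'}$ by changing the path inside its complex defects and nowhere else.

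**Simple defects.** The jump joins two clean cells, so it is at most $3a$. By (3), the ratio of its kernels under $\sigma$ and $\sigma'$ is at most $Ca/\bar\sigma\le\rho_J$.

**Complex defects away from the boundary.** Here $x$ and $x'$ are within $a$ of $f_0$ at the two ends of $D$. Put $r=\max(2,m)$, and note that $r\le k+\nu$. Choose $r$ equally spaced windows of length $\delta$ in $D$, with the first and last at its two ends.

Replace the path in $D$ by one with a single knot in each window. After each of the first $r-1$ knots, let its level be within $\varepsilon$ of the value of $f_0$ at the left end of that window. All the new jumps are at most $2a$. The intermediate levels last for at most $3w$, and the levels $x$ and $x'$ for at most $\delta$. By (3) and Lemma 3.3(a), the total weight of these replacements under $\sigma'$ is at least

$$
(c\gamma\delta/a)^r(2\varepsilon)^{r-1}e^{-C(r+1)}\ge\varepsilon^{-1}(c\gamma wL^{-6})^r .
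$$

We have $(\gamma w)^{k-r}\le(CL)^kn^\nu$. By Lemma 3.4, the ratio of the old weight to the new one is therefore at most

$$
\Big(\frac{CL\varepsilon}{\bar\sigma}\Big)^k(CL)^kn^\nu(CL^6)^{k+\nu}e^{-c\nu L^3}X_D\le\rho_J^k\,e^{-\nu L^2}X_D. \tag{6}
$$

**Complex defects at the boundary.** There are at most two. If $D$ touches $0$, we also integrate $x$ against the law of $f(0)$. If it touches $1$, we also integrate $x'$. Lemma 3.4 bounds the old weight in both cases. In the replacement we restrict these levels to within $\varepsilon$ of $f_0$, at a cost of a factor $c\varepsilon$ each. Now $r\le k+\nu+1$, so (6) holds with an extra factor $n^C$.

**Summation.** Fix the collection $\mathcal C$ of complex defects, with their patterns. Paths that differ outside these defects have disjoint sets of replacements. Every knot lies in a simple or a complex defect. Hence

$$
Q_{\gamma,\sigma}(J\text{ knots, complex defects }\mathcal C)\le n^C\rho_J^J\prod_{D\in\mathcal C}e^{-\nu_DL^2}X_D\cdot Q_{\gamma,\sigma'}(\text{all paths}).
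$$

Since $e\rho_J\le1$, we have $\rho_J^J\le e^{-J}\prod_{D\in\mathcal C}(e\rho_J)^{k_D}$. Define

$$
\Xi_J=\sum_{\mathcal C}\prod_{D\in\mathcal C}(e\rho_J)^{k_D}e^{-\nu_DL^2}X_D,
$$

which does not depend on $(\gamma,\sigma,\sigma')$. Integrate over $\gamma$ and $\sigma$, and average over $\sigma'\in[a,2a]$, a range of prior probability at least $1/n$. Within the ranges of Lemma 2.4, the posterior probability that $J\bar\sigma^2>s_n$ is then at most $n^C\sum_Je^{-J}\Xi_J$.

Put $\tau_J=CL^2\rho_J$, so that $e^{-L^2}\le\tau_J\le CL^{-1/2}$. By (5), a defect of size $t$ contributes a factor of at most $\tau_J^t$ to the expectation of each term of $\Xi_J$. A complex defect away from the boundary has size at least two, and at most $K$ possible starting cells. Therefore

$$
E_0[1_{\mathcal E_n}\Xi_J]\le\exp\Big(K\sum_{t\ge2}(4\tau_J)^t+2\sum_{t\ge1}(4\tau_J)^t\Big)\le\exp\big(CJ/L^2+1\big).
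$$

Finally, $n^C\sum_{J\ge n^{1/15}}e^{-J+CJ/L^2+1}\to0$. ∎

### 3.4 Proof of Theorem 3.1

Keep $w=1/K$ and put $w_0=L^2\varepsilon$. We first show that, for some $c>0$, a posteriori

$$
\max(\sigma,\ \gamma\sigma^2,\ \gamma\sigma w_0)\le n^{-c}. \tag{7}
$$

For fixed $\gamma$, Proposition 3.2 and the bound $J\ge n^{1/15}$ give $\bar\sigma^2\le L^{25}n^{1/19-1/15}$, which implies (7). Under the Gamma prior with $\beta>1/2$, both $K\varepsilon^2$ and $s_n$ are polynomially small. Since $\gamma\le2J\le CKL$, we have $\gamma\sigma^2\le2s_n$ and $\gamma\sigma w_0\le L^{15}K\varepsilon^2$. So (7) holds again.

**The level at time 1.** Fix $\eta\in(0,1)$ and put $b=f_0(1)+2\eta$. Apply Lemma 2.3(ii) with $B=\lceil\sqrt{nK}\rceil$ and $d=\eta/8$. The exceptional length is $O(L^{3/2}\varepsilon)=o(w_0)$. Hence, a posteriori, $f\le b$ somewhere in $[1-w_0,1]$.

Suppose that also $f(1)>b+\eta$. Let $u$ be the last knot at which $f$ jumps from a level $x\le b$ to a level $\alpha>b$. Then $u\ge1-w_0$. Let $A$ be $\alpha-b$ plus the sum of the magnitudes of all later jumps in $(u,1]$, so that $A>\eta$.

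Define a path $g$ that equals $f$ before $u$ and equals a constant $\alpha'\in[b-\sigma,b]$ on $[u,1]$. We compare the likelihoods and prior densities of $f$ and $g$.

On $\mathcal E_n$, every interval $I\subset[1-w_0,1]$ and every $z\ge\alpha'$ satisfy

$$
N(I)-e^zR(I)\le C\omega(I)-c\eta n|I|\le CL/\eta .
$$

Let $E_z=\{y\in[u,1]:f(y)>z\}$. The number of components of $E_z$, integrated over $z\ge\alpha'$, is at most $A+\sigma$. Hence

$$
\lambda(f)-\lambda(g)=\int_{\alpha'}^\infty\{N(E_z)-e^zR(E_z)\}\,dz\le CL(A+\sigma)/\eta .
$$

For the prior density at $u$, we claim that

$$
k_\sigma(\alpha-x\mid x,u)\le Ce^{-(\alpha-b)^2/(2\sigma^2)}\,k_\sigma(\alpha'-x\mid x,u).
$$

If $x>b-\sigma$, this follows from (3) and the inequality $\alpha-x\ge\alpha-b$. Otherwise $0\le\alpha'-x\le\alpha-x$, and $(\alpha-x)^2\ge(\alpha-b)^2+(\alpha'-x)^2$. In this case the ratio of the skewing factors is at most $2$ if $\mu(x,u)\ge0$, and at most $1$ if $\mu(x,u)<0$. This proves the claim.

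The path $g$ determines $u$, which is its last knot, and determines $f$ before $u$. We now integrate over $\alpha$ and the deleted knots. By the claim, $\alpha-b$ can be treated as a further jump of magnitude $\sigma|Z|$, at a constant cost. For large $n$ we have $1\{A>\eta\}e^{CL(A+\sigma)/\eta}\le e^{1+(2A-\eta)/\sigma}$. So, given $(\gamma,\sigma)$, the posterior probability of the event under consideration is at most

$$
Ce^{-\eta/\sigma}\sum_{j\ge0}\frac{(\gamma w_0)^j}{j!}\big(Ee^{2|Z|}\big)^{j+1}\le C\exp\Big(-\frac{\eta-C\gamma\sigma w_0}{\sigma}\Big).
$$

This tends to zero uniformly under (7).

Downward deviations are treated in the same way, using $e^zR(I)-N(I)\le CL/\eta$ for $z\le f_0(1)-3\eta/2$. Hence $|f(1)-f_0(1)|\le3\eta$ a posteriori, for every $\eta$.

**The extrapolation.** Until the path leaves $[f_0(1)-1,f_0(1)+1]$, we may replace $\mu$ by a bounded drift. Apply Lemma 2.1 with $\zeta=\infty$, for which $v_\infty=\gamma\sigma^2(y_\infty-1)\to0$. This proves the first assertion. The second follows from the first and the $L^1$ consistency in Lemma 2.4. ∎

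The last step uses only that $\gamma\sigma^2\to0$. Refining the discretisation during extrapolation, with $\gamma\sigma^2$ held fixed, therefore leaves the conclusion unchanged.

## 4 The tails of the innovations

In this section $\beta=1$ and $\gamma$ has a Gamma prior. Put $K_*=\lceil(nH^2)^{1/3}\rceil$ and $\varepsilon_*=H/K_*$.

### 4.1 What the posterior learns

**Theorem 4.1.** *For every $q$ and $\mu$, a posteriori*

$$
cK_*\le\gamma\le CK_*\qquad\text{and}\qquad c\varepsilon_*\le\sigma\le C\varepsilon_* .
$$

*The constants depend on $f_0$ only through upper bounds for $\sup_{[0,1]}|f_0|$ and $H/V$. Moreover, for each $\delta_0>0$ there is an $A$ such that, a posteriori, $|f-f_0|\le A\varepsilon_*$ on $[0,1]$ outside a set of length $\delta_0$.*

*Proof.* Lemma 2.2 applies with $K_*$ and gives $D_n=C_1K_*$. By Lemma 2.3(i), $\gamma$ and $J$ are a posteriori at most $C_2K_*$.

In Lemma 2.3(ii), take $B$ to be a large multiple of $K_*$, and then $d$ to be a large multiple of $\varepsilon_*$. Since $n\varepsilon_*^2\asymp K_*$, the last assertion follows.

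Use that assertion with $\delta_0=V/(2H)$, and let $G$ be the set on which $|f-f_0|\le A\varepsilon_*$. Because $f_0$ is Lipschitz, $f_0(G)$ has length at least $V/2$. Let $\alpha_0,\dots,\alpha_J$ be the levels of $f$, taken on the intervals $I_0,\dots,I_J$. Then

$$
f_0(G)\subset\bigcup_{j:\,I_j\cap G\ne\emptyset}[\alpha_j-A\varepsilon_*,\ \alpha_j+A\varepsilon_*]. \tag{8}
$$

So at least $m=\lceil c_1K_*\rceil$ indices $j\ge1$ have $\alpha_j$ within $A\varepsilon_*$ of $f_0(I_j)$, where $c_1=V/(8AH)$. We now exclude three ranges of the hyperparameters by Lemma 2.3(i).

*Small $\gamma$.* The prior probability of $J\ge m$ is at most $(e\gamma/m)^m$. This is below $e^{-2D_n}$ if $\gamma\le cK_*$.

*Large $\sigma$.* Given the knots and the earlier levels, $\alpha_j$ lies within $A\varepsilon_*$ of $f_0(I_j)$ with prior probability at most $C(H|I_j|+2A\varepsilon_*)/\sigma$. When $J\le C_2K_*$, these bounds sum to at most $CH/\sigma$. The probability that $m$ of the events occur is thus at most

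$$
(CH/\sigma)^m/m!\le(C\varepsilon_*/\sigma)^m .
$$

This is below $e^{-2D_n}$ if $\sigma/\varepsilon_*$ is large enough.

*Small $\sigma$.* The union in (8) has length at most $2A\varepsilon_*+\sum_j\min(|\theta_j|,2A\varepsilon_*)$, where the $\theta_j$ are the jumps. The sum is therefore at least $V/3$. Put $c_2=V/(6C_2H)$. Jumps of magnitude at most $c_2\varepsilon_*$ contribute at most $V/6$ to the sum. So at least $c_3K_*$ jumps exceed $c_2\varepsilon_*$, where $c_3=V/(12AH)$. Together with $J\le C_2K_*$, this has prior probability at most

$$
2^{C_2K_*}\bar F(c_2\varepsilon_*/\sigma)^{c_3K_*}.
$$

This is below $e^{-2D_n}$ if $\sigma/\varepsilon_*$ is small enough. ∎

Thus $\gamma\sigma^2\asymp(H^4/n)^{1/3}$, so Proposition 3.2 is sharp at $\beta=1$ up to logarithms. The product that neither vanishes nor diverges is $\gamma\sigma\asymp H$.

### 4.2 A necessary and sufficient condition for collapse

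Let $\Delta=\sup_{1\le y\le y_\infty}|f(y)-f(1)|$.

**Theorem 4.2.** *Let $\mu$ be bounded.*

*(i) We have $\Delta\le\eta$ a posteriori for every $\eta>0$ if and only if $x\bar F(x)\to0$ as $x\to\infty$.*

*(ii) If $x\bar F(x)\to\infty$, then $\Delta>\eta$ a posteriori for every $\eta>0$.*

*(iii) Suppose that $x\bar F(x)$ stays between two positive constants for large $x$. Then for every $\delta_0>0$ there are $0<\eta_1<\eta_2$ such that $\Pi(\eta_1\le\Delta\le\eta_2\mid\mathcal D)\ge1-\delta_0$ with probability tending to one.*

For symmetric $Z$, the condition in (i) is the classical criterion for the weak law of large numbers (Feller, 1971, Section VII.7).

*Proof.* Condition on $f(1)$ and on $(\gamma,\sigma)$ in the ranges of Theorem 4.1. The number of extrapolated jumps larger than $\zeta$ is Poisson with mean $\gamma(y_\infty-1)\bar F(\zeta/\sigma)$. A jump larger than $2\eta$ forces $\Delta>\eta$. Hence

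$$
P(\Delta\le\eta)\le\exp\{-cn^{1/3}\bar F(C\eta n^{1/3})\}.
$$

This gives (ii) and the lower bound in (iii).

It also gives necessity in (i). Suppose that $x_j\bar F(x_j)\ge c'>0$ with $x_j\to\infty$. Take $\eta=1$, and choose $n_j$ with $Cn_j^{1/3}\le x_j\le2Cn_j^{1/3}$. The bound then stays below one along $n_j$.

For the remaining claims, $\gamma\sigma\le C$ implies that

$$
\gamma\bar F(\zeta/\sigma)\le\frac C\zeta\cdot\frac\zeta\sigma\bar F(\zeta/\sigma),\qquad v_\zeta\le C\sigma\int_0^{\zeta/\sigma}x\bar F(x)\,dx .
$$

If $x\bar F(x)\to0$, both quantities vanish for fixed $\zeta$, and Lemma 2.1 gives sufficiency in (i). If $x\bar F(x)$ is bounded, they are at most $C/\zeta$ and $C\zeta$ respectively. Lemma 2.1, with $\zeta$ large and $\eta$ a large multiple of $\zeta$, then gives the upper bound in (iii). ∎

### 4.3 The Cauchy model

Let $q(z)=\{\pi(1+z^2)\}^{-1}$. Let $\mu$ be bounded, and Lipschitz in $\alpha$ uniformly in $y$.

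For $\kappa>0$, let $U$ be the symmetric Cauchy process on $[1,y_\infty]$ with Lévy density $\kappa/(\pi\theta^2)$, started at $f_0(1)$. Let $\tilde{\mathcal N}$ be its compensated jump measure, and let $W$ solve

$$
W_y=1+\int_1^y\!\!\int W_{s-}\tanh\{\mu(U_{s-},s)\theta\}\,\tilde{\mathcal N}(ds,d\theta).
$$

The function $\tanh(\mu\theta)$ is bounded by one, and its square has uniformly bounded integral against the Lévy density. So $W$ is a positive martingale whose fourth moments are bounded for bounded $\kappa$.

Let $P^\kappa$ be the law of $U$ reweighted by $W_{y_\infty}$. By Girsanov's theorem (Jacod and Shiryaev, 2003, Chapter III), $P^\kappa$ is the law of a jump process with intensity

$$
\frac{\kappa}{\pi\theta^2}\,\big[1+\tanh\{\mu(\alpha,y)\theta\}\big]\,d\theta\,dy .
$$

Write $S_0$ for the true survival function. Put $\Psi_-=\int_0^1S_0$ and $\Psi_+=\Psi_-+(y_\infty-1)S_0(1)$. The interval $(\Psi_-,\Psi_+)$ consists of the values of mean survival compatible with $f_0$ on $[0,1]$.

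**Theorem 4.3.** *In the Cauchy model the following hold.*

*(i) A posteriori, $cH\le\gamma\sigma\le CH$, and $|f(1)-f_0(1)|\le\eta$ for every $\eta>0$.*

*(ii) In $P_0$-probability,*

$$
\sup_\Phi\Big|E\big[\Phi(f|_{[1,y_\infty]})\mid\mathcal D\big]-E\big[P^{\gamma\sigma}\Phi\mid\mathcal D\big]\Big|\to0 .
$$

*The supremum is over measurable $\Phi$ that are bounded by one and $1$-Lipschitz for the uniform norm.*

*(iii) For every non-empty open interval $O\subset(\Psi_-,\Psi_+)$ there is a $c_O>0$ such that $\Pi(\Psi(f)\in O\mid\mathcal D)\ge c_O$ with probability tending to one. Hence there is a fixed level, depending on $f_0$, at which the equal-tailed credible interval covers $\Psi(f_0)$ with probability tending to one.*

*Proof of (i).* The bounds on $\gamma\sigma$ come from Theorem 4.1. Fix $\gamma\asymp n^{1/3}$ and $\sigma\asymp n^{-1/3}$, and work on $\mathcal E_n$.

Use Sections 3.1 and 3.2 with $w=1/\lceil\sqrt n\rceil$. Then $\varepsilon\asymp n^{-1/4}L^{-1/2}$ and $\gamma w\asymp n^{-1/6}$. Lemma 2.3(ii), with $B=1/w$ and $d=a/4$, bounds the exceptional length by $O(L^{-3})$. So a posteriori some cell is clean.

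Suppose that $|f(1)-f_0(1)|>\eta$. Then the last cell belongs to a defect $D$, which the path enters from a clean cell. Let $D$ have $m$ cells and size $t=k+\nu$, and put $r=\max(1,\lfloor m/2\rfloor)$.

Replace the path in $D$ by one with $r$ knots. Place them in windows of length $\delta$ at the left ends of cells $1,3,\dots,2r-1$ of $D$. Let each new level be within $\varepsilon$ of the value of $f_0$ at the left end of its window. The jumps are at most $2a$, so each kernel is at least $c\sigma/a^2$. By Lemma 3.3(a), the replacements have total weight at least

$$
(c\gamma\delta\varepsilon\sigma/a^2)^r\ge(n^{-1/4}L^{-8})^r .
$$

The old weight, integrated over the final level, is at most $(Cn^{-1/6})^ke^{-c\nu L^3}X_D$. This is Lemma 3.4 when $k\ge1$, and Lemma 3.3(b), with $X_D=1$, when $k=0$. There are three cases.

- If $t\ge2$, then $r\le t/2$. The ratio of the old weight to the new is at most $(Cn^{-1/24}L^4)^tX_D$.
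- If $t=\nu=1$, the ratio is at most $n^{1/4}L^8e^{-cL^3}$.
- If $t=k=1$, the single jump exceeds $\eta/2$, which has prior probability $O(\sigma/\eta)$. The old weight is then at most $Cn^{-1/2}X_D/\eta$, and the ratio is at most $Cn^{-1/4}L^8X_D/\eta$.

For each $D$, the ratio bounds the posterior probability, given $(\gamma,\sigma)$, that $D$ is the final defect and $|f(1)-f_0(1)|>\eta$. These bounds are uniform in $(\gamma,\sigma)$. By (5), their sum over the at most $4^t$ patterns of each size $t$ has expectation tending to zero on $\mathcal E_n$.

*Proof of (ii).* Put $\kappa=\gamma\sigma$, which lies in a compact subset of $(0,\infty)$, and condition on $f(1)=x$. Keep each jump $\theta$ of $U$ independently with probability $\theta^2/(\theta^2+\sigma^2)$. Let $U^\sigma$ start at $x$ and make only the retained jumps.

These jumps have Lévy density $\kappa/\{\pi(\theta^2+\sigma^2)\}$. So $U^\sigma$ is exactly the extrapolation with zero drift. The discarded jumps form a martingale of variance $\kappa\sigma(y_\infty-1)$. Hence $\sup|U^\sigma-U|\to0$ in probability as $\sigma\to0$ and $x\to f_0(1)$, uniformly in $\kappa$.

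The extrapolation with drift $\mu$ is obtained by reweighting $U^\sigma$ with

$$
W^\sigma_y=\prod_{s\le y}\big[1+\tanh\{\mu(U^\sigma_{s-},s)\,(U^\sigma_s-U^\sigma_{s-})\}\big].
$$

Since $\tanh$ is odd, $W^\sigma$ solves the equation for $W$, with $U^\sigma$ in place of $U$ and with only the retained jumps. We have

$$
\int\frac{\{\tanh(\mu\theta)-\tanh(\mu'\theta)\}^2}{\theta^2}\,d\theta\le8|\mu-\mu'|,\qquad\int\frac{\tanh^2(\mu\theta)}{\theta^2}\,\frac{\sigma^2}{\theta^2+\sigma^2}\,d\theta\le\pi\mu^2\sigma .
$$

The Itô isometry therefore gives

$$
E(W^\sigma_y-W_y)^2\le C\int_1^yE(W_s^\sigma-W_s)^2ds+C\int_1^yE\big[W_s^2\{\sigma+\min(1,|U_s^\sigma-U_s|)\}\big]ds .
$$

The last term tends to zero by the Cauchy–Schwarz inequality. Gronwall's lemma then shows that $W^\sigma_{y_\infty}-W_{y_\infty}\to0$ in $L^2$, uniformly in $\kappa$. Finally,

$$
|E[W^\sigma_{y_\infty}\Phi(U^\sigma)]-E[W_{y_\infty}\Phi(U)]|\le E|W^\sigma_{y_\infty}-W_{y_\infty}|+E\big[W_{y_\infty}\min(2,\sup|U^\sigma-U|)\big],
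$$

which tends to zero uniformly. Integrating over the posterior and using (i) proves (ii).

*Proof of (iii).* Choose $z\ne f_0(1)$ such that continuing $f_0$ by the constant $z$ gives a mean survival in $O$. By Lemma 2.4, part (i) and continuity, for small enough $\eta>0$ it suffices that the following three events occur, for some small $\zeta$.

1. The extrapolation has exactly one jump of magnitude above $\zeta$. It occurs before $1+\eta$, and its magnitude is within $\eta$ of $|z-f_0(1)|$.
2. That jump has the sign of $z-f_0(1)$.
3. The smaller jumps satisfy $\sup|S_\zeta|\le\eta$.

For fixed $\zeta$, the first event has probability bounded away from zero, since $\gamma\sigma\asymp1$. Given the first event, the second has probability at least some $c_z>0$ that does not depend on $\zeta$, because $\mu$ is bounded. By Lemma 2.1, the third fails with conditional probability at most $C\zeta/\eta^2$. Choosing $\zeta$ so that this is below $c_z/2$ gives the lower bound $c_O$.

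For the last assertion, note that $\Psi(f_0)\in(\Psi_-,\Psi_+)$, and apply the lower bound to an interval on each side of $\Psi(f_0)$. ∎

## 5 Discussion

With Gaussian innovations, the posterior learns that a smooth hazard has no quadratic variation. The drift runs on the same clock as the noise, so it is switched off as well. A hazard that changed steadily throughout the trial is then predicted, with growing confidence, never to change again.

Changing the innovations to Cauchy achieves both aims of the model in large samples. The scale of the extrapolation is comparable to the slope of the observed log-hazard, and the drift remains in the limit. The fit on the observation period still converges in measure at the rate $n^{-1/3}$. Alternatively, one can keep Gaussian innovations and elicit the speed of the extrapolation separately. The proof of Theorem 3.1 shows that such an extrapolation starts from the correct level.

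The results have several limits. They are asymptotic, and under the Gamma prior the spread of the Gaussian extrapolation for a Lipschitz truth shrinks only like $n^{-1/6}$, so the effect in a small trial may be modest. We have not treated covariates, constant or unbounded log-hazards, an intensity chosen by cross-validation, or the Gamma prior with $\beta\le1/2$. Theorem 4.3 confines $\gamma\sigma$ to a compact interval but does not identify a limit for it. Nor does it give coverage at a nominal level, since the data cannot reveal how the hazard behaves after follow-up. It shows that every compatible value of mean survival keeps posterior support, whereas under Gaussian innovations only one does.
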